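\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\BPI}{\mathrm{BPI}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Enum}{Enum}

\newtheorem{fact}{Fact}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{claim}[fact]{Claim}
\newtheorem{proposition}[fact]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}

\title{Norms, inner products and the axiom of choice}
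\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in $\ZF$ that the existence of an inner product on every real vector space does not imply the axiom of choice. It does not even imply choice for pairs, in the presence of any prescribed amount of higher dependent choice. In our models, every real vector space embeds into a space with a basis. In one of them, this holds over all wellorderable fields, and every wellorderable divisible abelian group is injective.
\end{abstract}

\maketitle

\section{Introduction}

The inner product principle, $\IP$, asserts that every real vector space carries an inner product. In particular, it provides every real vector space with a norm. For a field $K$, let $\mathrm E(K)$ assert that every $K$-vector space embeds into a $K$-vector space that has a basis, and let $\mathrm D(K)$ assert that every nonzero $K$-vector space has a nonzero linear form. Then $\mathrm E(K)$ implies $\mathrm D(K)$, and
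\[\AC\ \Rightarrow\ \mathrm E(\mathbb R)\ \Rightarrow\ \IP\ \Rightarrow\ \mathrm D(\mathbb R).\]
For an infinite cardinal $\delta$, the principle $\DC_\delta$ asserts that a nonempty tree has a chain of order type $\delta$, provided that each wellordered chain of smaller order type has a strict upper bound. We write $\DC_{<\lambda}$ for the conjunction of these principles over all $\delta<\lambda$, and $\DC$ for $\DC_\omega$.

\medskip

The usual way to put a norm or an inner product on an arbitrary vector space is to pick a basis, and this step needs the full axiom of choice. Blass \cite{blass84} proved that the existence of bases over all fields implies $\AC$, and it was recently shown in \cite{fixed} that any one field suffices. This leaves the question whether the existence of norms, or of inner products, is itself equivalent to $\AC$. We know of no answer in the literature, even for $\mathrm D(\mathbb R)$ or for $\mathrm D(\mathbb Q)$. The closest results concern linear forms. Howard and Tachtsis \cite{ht} derived $\mathrm D(K)$ for finite $K$ from the Boolean prime ideal theorem, $\BPI$. Morillon showed that $\mathrm D(\mathbb Q)$ implies choice for families of orders of type $\mathbb Z$ \cite{morillon09}, and that in characteristic zero, the extension of linear forms follows from the axiom of multiple choice \cite{morillon19}. The latter separates $\mathrm D(\mathbb R)$ from $\AC$ when atoms are allowed, but not in $\ZF$, where multiple choice and $\AC$ are equivalent.

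We answer the question in the negative. Fields count as principal ideal domains in the following statement.

\begin{theorem}\label{theorem:main}
Let $\lambda\ge\omega_2$ be regular in $\LL$. There are two models of $\ZF+\DC_{<\lambda}+\lnot\AC$, each contained in a generic extension of $\LL$ and with the same cardinals and reals as $\LL$, with the following properties.
\begin{enumerate}
\item In the first model, every set injects into the power set of an ordinal. For every wellorderable principal ideal domain $R$, every $R$-module embeds into a direct sum of wellordered divisible $R$-modules,\footnote{That is, the summands come with a specified family of wellorderings.} and every wellorderable divisible $R$-module is injective.
\item In the second model, some family of pairs has no choice function. The two statements on modules hold for all wellorderable principal ideal domains that contain $\mathbb Q$.
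\end{enumerate}
In particular, $\mathrm E(\mathbb Q)$, $\mathrm E(\mathbb R)$, $\mathrm E(\mathbb C)$ and $\IP$ hold in both models.
\end{theorem}

Thus the theorem of \cite{fixed} fails if we only ask for a basis of some larger space. Similarly, Blass \cite{blass79} proved that $\AC$ follows from the injectivity of all divisible abelian groups, and the first model shows that the wellorderable ones, such as $\mathbb Q$ and $\mathbb Q/\mathbb Z$, do not suffice. Together with a theorem of Zapletal \cite{zapletal}, the second model shows that $\IP$ and $\BPI$ are incomparable over $\ZF+\DC$. We leave open whether $\IP$ implies that $\mathbb R$ can be wellordered.

\medskip

Our tool is the notion of a hereditarily almost disjoint tower. Holy and Schilhan \cite{hs} developed it from an idea of Pincus \cite{pincus}, in order to combine the ordering principle with $\DC_{<\lambda}$. In such a tower, the finitely generated sets are closed under intersections and wellfounded under inclusion, while every small set can be covered by a single node. We use these features to prove a linear version of their theorem on minimal supports. Some nodes cover so much that any finite configuration can be copied freely below them. We embed a given module into a reduced product indexed by these nodes, and show that in this product, intersection distributes over sums of the submodules determined by supports. The product then splits into wellorderable pieces, one for each support.\footnote{Building a basis by induction on supports goes back at least to the construction of a Hamel basis in Cohen's model in \cite{bswy}. The passage to the reduced product is analogous to Nagpal's shift theorem for $\mathrm{FI}$-modules \cite{nagpal}. We use neither result.}

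For the rest of the paper, our ground model is $\LL$, and $\lambda\ge\omega_2$ is a fixed regular cardinal. A set is \emph{small} if it has size less than $\lambda$. We construct both models at once.

\section{Rich towers}\label{section:towers}

In this section we work in $\LL$. The towers of \cite{hs} serve as forcing conditions. We will instead build one large tower in the ground model, so we adjust the definition slightly.

\begin{definition}
A \emph{tower} is a set $X$ of \emph{nodes}, together with a set of \emph{blank} nodes and, for each $x\in X$, a sequence $\langle x(\xi)\mid\xi<\delta_x\rangle$ of nodes with $\delta_x<\lambda$, called the \emph{entries} of $x$, such that:
\begin{itemize}
\item The relation of being an entry of a node is wellfounded.
\item Blank nodes have no entries.
\end{itemize}
An \emph{embedding} of towers is an injection $k$ such that $\delta_{k(x)}=\delta_x$, $k(x)(\xi)=k(x(\xi))$ for all $\xi<\delta_x$, and $k(x)$ is blank if and only if $x$ is.
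\end{definition}

A set of nodes is \emph{closed} if it contains all entries of its members, and we regard closed sets as towers. Let $t(e)$ be the least closed superset of $e$. It is small if $e$ is. We write $t(x)=t(\{x\})$ and $t^-(x)=t(x)\setminus\{x\}$, which is closed as well. Every node in $t(x)$ has the form $x(\xi_0)\dots(\xi_{n-1})$, so an embedding of $t(e)$ is determined by its values on $e$. The range of an embedding is closed.

\begin{definition}[Holy and Schilhan]
A closed set is \emph{finitely generated} if it equals $t(e)$ for some finite, possibly empty, set $e$. A tower is \emph{hereditarily almost disjoint}, or \emph{HAD}, if $t(x)\cap t(y)$ is finitely generated for all nodes $x$ and $y$.
\end{definition}

In a HAD tower, the union and the intersection of two finitely generated sets are finitely generated. For a finitely generated $c$, let $\gen(c)$ consist of those $x\in c$ which do not lie in $t^-(y)$ for any $y\in c$. This is a finite set, and it generates $c$. The following lemma is taken from \cite{hs}.

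\begin{lemma}\label{lemma:wellfounded}
The finitely generated subsets of a tower are wellfounded under inclusion.
\end{lemma}

\begin{proof}
Let $\rk$ be the rank function of the entry relation, and let $\rho(c)$ be the natural sum of the ordinals $\omega^{\rk(x)}$ for $x\in\gen(c)$. Suppose that $d\subsetneq c$. Then $\gen(c)\setminus d$ is nonempty, and $\gen(c)\cap d\subseteq\gen(d)$. Any further element of $\gen(d)$ lies in $t^-(x)$ for some $x\in\gen(c)\setminus d$, and thus has smaller rank than $x$. It follows that $\rho(d)<\rho(c)$.
\end{proof}

\begin{definition}
A tower $X$ is \emph{rich} if whenever $u\subseteq e\subseteq X$ are finitely generated, $k\colon u\to X$ is an embedding and $Z\subseteq X$ is countable, $k$ extends to an embedding $k'\colon e\to X$ with $k'[e\setminus u]\cap t(Z)=\emptyset$. A node $s$ is \emph{rich} if the tower $t^-(s)$ is rich.
\end{definition}

\begin{lemma}\label{lemma:universal}
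Every finite tower $X_0$ is a closed subset of a rich HAD tower $U$ of size $\lambda$, in which every small set is contained in $t^-(s)$ for some rich node $s$. If $X_0$ has no blank nodes, then neither has $U$.
\end{lemma}

\begin{proof}
We first extend an arbitrary small HAD tower $X$ to a small rich one. Given finitely generated $u\subseteq e\subseteq X$ and an embedding $k\colon u\to X$, attach to $X$ a copy $e'$ of $e$ in which $u$ is replaced by $k[u]$, and all other nodes are new. For $x\in X$ and $y\in e'$, we have
\[t(x)\cap t(y)=\bigl(t(x)\cap k[u]\bigr)\cap\bigl(t(y)\cap k[u]\bigr).\]
Both sets on the right are finitely generated subsets of $X$, because $X$ and $e'$ are HAD. So their intersection is finitely generated, and $X\cup e'$ is HAD. The union of a chain of HAD towers, each closed in the later ones, is also HAD.

There are at most $|X|+\aleph_0$ triples $(u,e,k)$. We attach a copy for each of them in turn, and we repeat this whole procedure $\omega_1$ times. The result has size at most $|X|+\aleph_1$. It is rich, since any triple and any countable set of nodes appear at some countable stage.

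Now define a continuous chain $\langle X_\xi\mid\xi<\lambda\rangle$ of small HAD towers. To obtain $X_{\xi+1}$, extend $X_\xi$ to a small rich HAD tower $X'_\xi$, and add a nonblank node $s_\xi$ whose entries enumerate $X'_\xi$. This preserves the HAD property, as $t(s_\xi)\cap t(y)=t(y)$ for $y\in X_{\xi+1}$. Let $U$ be the union of the chain. Every small subset of $U$ is contained in some $X'_\xi=t^-(s_\xi)$, and this also shows that $U$ is rich. New blank nodes only arise as copies of old ones.
\end{proof}

We fix such a tower $U$, for one of two choices of $X_0$.
\begin{itemize}
\item In the \emph{plain case}, $X_0$ is a single nonblank node without entries.
\item In the \emph{blank case}, $X_0$ consists of a blank node $x_0$ and a node with sequence of entries $\langle x_0\rangle$.
\end{itemize}
These will yield the first and the second model of Theorem \ref{theorem:main}. In the blank case, richness provides blank nodes outside of any given finitely generated set. It also provides, for every blank node $x$, a node with sequence of entries $\langle x\rangle$.

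\section{The forcing notion}\label{section:forcing}

Let $P$ consist of all functions $p$ from a countable set of nonblank nodes of $U$ to $2^{<\omega_1}$. We let $q\le p$ if $\dom q\supseteq\dom p$ and $q(x)\supseteq p(x)$ for all $x\in\dom p$. This is the usual forcing to add $\lambda$ Cohen subsets of $\omega_1$. It is $\sigma$-closed and $\omega_2$-cc, so it adds no reals and preserves cardinals. If $k\in\LL$ is an embedding into $U$ whose domain includes $\dom p$, then $k(p)$ is the condition that sends $k(x)$ to $p(x)$ for $x\in\dom p$.

Let $G$ be $P$-generic over $\LL$. For nonblank $x$, let
\[g(x)=\bigcup\{p(x)\mid p\in G,\ x\in\dom p\}\in 2^{\omega_1}.\]
For blank $x$, let $g(x)$ be the set of all $g(y)$ such that $y$ has sequence of entries $\langle x\rangle$.\footnote{This is the way in which Cohen's second model represents atoms by sets of generics; see \cite[Chapter 5]{jech}.} By genericity, $g$ is injective. Let $A=g[U]$, and let $\cA$ be the tower on $A$ for which $g$ is an isomorphism. We use the letters $c,d,e,u$ for finitely generated subsets of $U$, and $b$ for finitely generated subsets of $A$.

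\begin{definition}
A \emph{placement} of $c$ is an embedding $j\colon c\to A$. It \emph{obeys} $p\in P$ if $p(x)\subseteq j(x)$ for all $x\in\dom p\cap c$.
\end{definition}

Since embeddings of $c$ are determined by finitely many values, every placement of $c$ has the form $g\circ k$ for an embedding $k\colon c\to U$ in $\LL$. It obeys $p$ if and only if $k(p\res c)\in G$.

\begin{lemma}\label{lemma:extension}
Let $s\in U$ be rich, let $u\subseteq e\subseteq t^-(s)$ be finitely generated, let $Y\subseteq t^-(s)$ be finite, and let $p\in P$. Every placement $j$ of $u$ into $g[t^-(s)]$ extends to a placement $j'$ of $e$ into $g[t^-(s)]$ which obeys $p\res(e\setminus u)$, and for which $j'[e\setminus u]$ is disjoint from $g[t(Y)]$.
\end{lemma}

\begin{proof}
Write $j=g\circ k$, and let $q\in P$. Apply the richness of $s$ with $Z=Y\cup(\dom q\cap t^-(s))$ to obtain an extension $k'\colon e\to t^-(s)$ of $k$. Then $k'[e\setminus u]$ is disjoint from $t(Y)$ and from $\dom q$. So $q\cup k'(p\res(e\setminus u))$ is a condition below $q$. It forces that $g\circ k'$ is as required, and the lemma follows by genericity.
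\end{proof}

\section{The symmetric model}\label{section:model}

Our model is $N=\LL(\cA)$, the least inner model of $\ZF$ that has $\cA$ as an element. It has the same cardinals and reals as $\LL$. For $y\in N$, let $\OD(y)$ be the class of sets definable in $N$ from $\cA$, $y$ and ordinals. It includes $\LL$. As usual, there is a class function $\Phi$, definable in $N$ from $\cA$, with
\[\OD(y)=\{\Phi(\gamma,y)\mid\gamma\in\Ord\}.\]
Comparing least ordinals $\gamma$ gives a wellordering $<_y$ of $\OD(y)$.

If $b\subseteq A$ is generated by the finite sequence $\bar a$, let $N_b=\OD(\bar a)$. Every element of $b$ is definable from $\bar a$, $\cA$ and ordinals. Hence $N_b$ does not depend on the choice of $\bar a$, and $b\subseteq b'$ implies $N_b\subseteq N_{b'}$. We call $b$ a \emph{support} of the elements of $N_b$. Every element of $N$ is definable from $\cA$, ordinals and finitely many elements of $A$, and therefore has a support. If $j$ is a placement of $c$, then $j\in N$ and $\OD(j)=N_{j[c]}$.

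The next lemma is a form of the continuity lemma of Halpern and L\'evy \cite{hl}, and corresponds to the Restriction Lemma of \cite{hs}.

\begin{lemma}[Continuity Lemma]\label{lemma:continuity}
Suppose that $N\models\varphi(\cA,g\res c,v)$, where $v\in\LL$. Then there is $p\in G$ with $\dom p\subseteq c$ such that $N\models\varphi(\cA,j,v)$ for every placement $j$ of $c$ that obeys $p$.
\end{lemma}

\begin{proof}
Abbreviate the statement $\LL(\cA)\models\varphi(\cA,j,v)$ by $\psi(j)$, and let $\dot g$ be the canonical name for $g$.

\begin{claim}\label{claim:transport}
Let $e\supseteq c\cup\dom p$ be finitely generated, and let $k\colon e\to U$ be an embedding. If $p\Vdash\psi(\dot g\res c)$, then $k(p)\Vdash\psi(\dot g\circ k\res c)$.
\end{claim}

\begin{proof}
Suppose that $q\le k(p)$ forces the contrary. Force over $\LL$ with the isomorphisms between finitely generated subsets of $U$ that extend $k$, ordered by reverse inclusion. By Lemma \ref{lemma:universal}, any such isomorphism can be extended so that its domain and its range cover a given small set. The generic union is thus an automorphism $\pi\supseteq k$ of $U$, and the restrictions of $\pi$ and $\pi^{-1}$ to small sets from $\LL$ are in $\LL$. So $\pi$ induces an automorphism of $P$ in $\LL[\pi]$.

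Let $G'$ be $P$-generic over $\LL[\pi]$ with $q\in G'$, and let $G''=\{r\in P\mid\pi(r)\in G'\}$. Both filters are generic over $\LL$, and $p\in G''$. We have $\dot g^{G''}=\dot g^{G'}\circ\pi$. Hence the two filters give rise to the same tower $\cA$, and $\dot g^{G''}\res c=\dot g^{G'}\circ k\res c$. This placement satisfies $\psi$ because $p\in G''$, and fails to do so because $q\in G'$, a contradiction.
\end{proof}

Let $p\in G$ force $\psi(\dot g\res c)$. We show that $p\res c$ does so too. Given $q\le p\res c$, pick a finitely generated $e\supseteq c\cup\dom p\cup\dom q$. Since $U$ is rich, there is an embedding $k\colon e\to U$ which is the identity on $c$ and satisfies $k[e\setminus c]\cap e=\emptyset$. Then $k(p)$ is compatible with $q$, and it forces $\psi(\dot g\res c)$ by the claim. So $q$ does not force the negation.

We may thus assume that $\dom p\subseteq c$. If $j=g\circ k$ is a placement of $c$ that obeys $p$, then $k(p)\in G$, and the claim yields $\psi(j)$.
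\end{proof}

\section{The failure of AC}\label{section:nonac}

\begin{theorem}\label{theorem:nonac}
The set $A$ cannot be wellordered in $N$. In the blank case, the family of two-element subsets of $A$ has no choice function in $N$.
\end{theorem}

\begin{proof}
If a wellordering of $A$ had support $g[c]$, then $A\subseteq N_{g[c]}$. Pick $x\in U\setminus c$ and $\gamma$ with $g(x)=\Phi(\gamma,g\res c)$, and let $e=c\cup t(x)$. By Lemma \ref{lemma:continuity}, there is $p\in G$ such that $j(x)=\Phi(\gamma,j\res c)$ for all placements $j$ of $e$ that obey $p$. Apply Lemma \ref{lemma:extension} to a rich $s$ with $e\subseteq t^-(s)$. This provides such a placement with $j\res c=g\res c$ and $j(x)\ne g(x)$, which is impossible.

In the blank case, suppose that $F=\Phi(\gamma,g\res c)$ is a choice function as in the statement. Pick distinct blank nodes $x,y\notin c$, named so that $F(\{g(x),g(y)\})=g(x)$. Let $j$ be the placement of $c\cup\{x,y\}$ that agrees with $g$ on $c$, with $j(x)=g(y)$ and $j(y)=g(x)$. It obeys every condition in $G$, since conditions do not mention blank nodes. Lemma \ref{lemma:continuity} now gives $F(\{g(x),g(y)\})=g(y)$, a contradiction.
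\end{proof}

\section{Minimal supports}\label{section:supports}

We now extend several placements at once, so that what happens on a set $d$ depends only on what was already given on $d$. The HAD property is what allows us to do this one finitely generated piece at a time.

\begin{lemma}[Lifting Lemma]\label{lemma:lifting}
Let $s\in U$ be rich, let $c,d_1,\dots,d_n\subseteq e\subseteq t^-(s)$ be finitely generated, and let $p\in P$. Let $J$ be a finite set of placements of $c$ into $g[t^-(s)]$ that obey $p$. Then the $j\in J$ extend to placements $\hat\jmath$ of $e$ into $g[t^-(s)]$ that obey $p$, in such a way that for all $j,j'\in J$ and all $i$,
\[j\res(c\cap d_i)=j'\res(c\cap d_i)\quad\text{implies}\quad\hat\jmath\res d_i=\hat\jmath'\res d_i.\]
\end{lemma}

\begin{proof}
Close the family $\{d_1,\dots,d_n,e\}$ under intersections. List the result without repetitions as $e_1,\dots,e_r$, so that $e_m\subsetneq e_l$ implies $m<l$. Let $c_l=c\cup e_1\cup\dots\cup e_l$ for $l\le r$, so that $c_r=e$. All these sets are finitely generated, because $U$ is HAD. Starting with $j_0=j$, we extend each $j\in J$ step by step to placements $j_l$ of $c_l$ into $g[t^-(s)]$ that obey $p$, and we maintain the following:
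\begin{itemize}
\item[$(*)$] If $1\le m\le l$ and $j,j'\in J$ agree on $c\cap e_m$, then $j_l$ and $j'_l$ agree on $e_m$.
\end{itemize}

Suppose that the $j_{l-1}$ have been constructed, and let $u=e_l\cap c_{l-1}$. For $1\le k<l$, the set $e_l\cap e_k$ is a proper subset of $e_l$, and thus equals $e_m$ for some $m<l$. So $u$ is the union of $c\cap e_l$ and some sets $e_m\subseteq e_l$ with $m<l$. Call $j,j'\in J$ equivalent if they agree on $c\cap e_l$. In this case, $j_{l-1}$ and $j'_{l-1}$ agree on $u$, by $(*)$.

For each equivalence class, use Lemma \ref{lemma:extension} to extend this common placement of $u$ to a placement $h$ of $e_l$ into $g[t^-(s)]$ that obeys $p$, with $h[e_l\setminus u]$ disjoint from the finitely generated set $\bigcup_{j\in J}j_{l-1}[c_{l-1}]$. For $j$ in that class, let $j_l=j_{l-1}\cup h$. This is an injective function, and it is an embedding since $c_{l-1}$ and $e_l$ are closed. Property $(*)$ is preserved. Finally, let $\hat\jmath=j_r$.
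\end{proof}

As a first application, we recover the minimal supports of \cite{hs}.

\begin{theorem}[Minimal Supports]\label{theorem:minimal}
Every element of $N$ has a least support. In the plain case, $N$ satisfies that every set injects into the power set of an ordinal.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:wellfounded}, for the first statement it suffices to show that a set
\[z=\Phi(\gamma,g\res c)=\Phi(\gamma',g\res d)\]
has support $g[c\cap d]$. Let $p\in G$ be such that $\Phi(\gamma,j\res c)=\Phi(\gamma',j\res d)$ for all placements $j$ of $c\cup d$ that obey $p$. Let $j$ be a placement of $c$ that obeys $p$ and agrees with $g$ on $c\cap d$. By Lemma \ref{lemma:lifting}, applied to a sufficiently large rich node, $j$ and $g\res c$ extend to placements of $c\cup d$ that obey $p$ and agree on $d$. Therefore $\Phi(\gamma,j)=z$. So $z$ is the common value of $\Phi(\gamma,j)$ for all such $j$, and this defines $z$ from $\cA$, $g\res(c\cap d)$ and elements of $\LL$.

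In the plain case, $A\subseteq 2^{\omega_1}$. Given $z$ with least support $b$, let $\bar a$ enumerate $\gen(b)$ in lexicographic order, and let $\gamma$ be least with $z=\Phi(\gamma,\bar a)$. The map $z\mapsto(\gamma,\bar a)$ is injective and definable in $N$, and its values are easily coded by sets of ordinals.
\end{proof}

\section{Reduced products}\label{section:products}

We will need Baer's extension argument in a form that makes no choices.

\begin{fact}[$\ZF$]\label{fact:baer}
Let $R$ be a principal ideal domain, let $F_0\le F$ and $E$ be $R$-modules with $E$ divisible, and let $\varphi\colon F_0\to E$ be a homomorphism. From these data and wellorderings of $F$ and $E$, one can uniformly define an extension of $\varphi$ to $F$.
\end{fact}

\begin{proof}
Go through the elements $x$ of $F$ in order. If $\varphi$ has so far been extended to $F'$, the ideal $\{r\in R\mid rx\in F'\}$ is principal. By divisibility, there is $v\in E$ with $rv=\varphi(rx)$ for all $r$ in this ideal. Extend $\varphi$ to $F'+Rx$ by sending $x$ to the least such $v$. At limit stages, take unions.
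\end{proof}

In this section we work in $N$, unless we refer to $g$. Fix a wellorderable principal ideal domain $R$, with field of fractions $K$, and an $R$-module $M$. Let $b_0=g[c_0]$ be a support of $R$, of $M$ and of a wellordering of $R$. Note that $R\subseteq N_{b_0}$. From now on, all supports that we consider include $b_0$.

Let $S$ be the set of all $g(s)$ such that $s\in U$ is rich and $c_0\subseteq t^-(s)$. Richness of $s$ depends only on the isomorphism type of $t(s)$. So the $g$-images of rich nodes are exactly the $j(s)$ for rich $s$ and placements $j$ of $t(s)$, and $S\in N_{b_0}$. The sets
\[S_b=\{a\in S\mid b\subseteq t^-(a)\}\]
are nonempty by Lemma \ref{lemma:universal}, and $S_b\cap S_{b'}=S_{b\cup b'}$.

For $a\in S$, let $M_a$ be the submodule $M\cap N_{t(a)}$ of $M$. Let $E_a$ be the quotient of $K^{(M_a)}$ by the kernel of the natural map from the free module $R^{(M_a)}$ onto $M_a$. This is a divisible $R$-module with a canonical embedding $\iota_a\colon M_a\to E_a$.\footnote{If $R$ is a field, then $\iota_a$ is an isomorphism.} All of its elements lie in $N_{t(a)}=\OD(a)$, so $<_a$ wellorders $E_a$.

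\begin{definition}
Let $\Pi=\prod_{a\in S}E_a$, and let $W$ be the quotient of $\Pi$ by the submodule of those functions that vanish on some $S_b$. Write $[f]$ for the class of $f\in\Pi$, and let $W_b=\{[f]\mid f\in\Pi\cap N_b\}$.
\end{definition}

The $W_b$ are submodules of $W$. They increase with $b$, their union is $W$, and $W_b\subseteq N_b$. Each $W_b$ is divisible, since we can divide pointwise, taking the $<_a$-least solution at each $a\in S$.

For $m\in M$, let $f_m(a)=\iota_a(m)$ if $m\in M_a$, and let $f_m(a)=0$ otherwise. The first alternative applies on $S_b$ whenever $b$ is a support of $m$. Hence $\iota(m)=[f_m]$ defines an embedding $\iota\colon M\to W$.

The following linear version of Theorem \ref{theorem:minimal} is the main step of the paper.

\begin{theorem}[Distributivity]\label{theorem:distributive}
For all supports $b,b_1,\dots,b_n$,
\[W_b\cap(W_{b_1}+\dots+W_{b_n})\subseteq W_{b\cap b_1}+\dots+W_{b\cap b_n}.\]
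\end{theorem}

\begin{proof}
Let $b=g[c]$ and $b_i=g[d_i]$ for $1\le i\le n$. Suppose that $[f]=\sum_i[f_i]$, where $f=\Phi(\gamma,g\res c)$ and $f_i=\Phi(\gamma_i,g\res d_i)$ are in $\Pi$. Pick a finitely generated $e\supseteq c\cup d_1\cup\dots\cup d_n$ such that $f=\sum_if_i$ on $S_{g[e]}$. For placements $j$ of $c$ or of $d_i$ respectively, write $f^j=\Phi(\gamma,j)$ and $f_i^j=\Phi(\gamma_i,j)$.

Recall that $R$, $M$, $S$ and $\Pi$ are defined from $\cA$, $g\res c_0$ and ordinals. Applying Lemma \ref{lemma:continuity} to $c$ and to $e$, we therefore find $p\in G$ such that the following hold for placements $j$ that obey $p$ and extend $g\res c_0$:
\begin{enumerate}
\item If $\dom j=c$, then $f^j\in\Pi$.
\item If $\dom j=e$, then $f_i^{j\res d_i}\in\Pi$ for all $i$, and $f^{j\res c}=\sum_if_i^{j\res d_i}$ on $S_{j[e]}$.
\end{enumerate}

For $a\in S$, let $J_a$ be the set of placements of $c$ into $t^-(a)$ that obey $p$ and extend $g\res c_0$. Let $F_a$ be the free $R$-module with a generator $y_{i,h}$ for each $i$ and each placement $h$ of $c\cap d_i$ into $t^-(a)$. For $j\in J_a$, let
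\[\ell_j=\sum_{i=1}^n y_{i,\,j\res(c\cap d_i)}\in F_a.\]
Say that $a$ is \emph{consistent} if there is a homomorphism from the span of the $\ell_j$ to $E_a$ that sends $\ell_j$ to $f^j(a)$ for every $j\in J_a$.

\begin{claim}
Every $a\in S_{g[e]}$ is consistent.
\end{claim}

\begin{proof}
Let $J\subseteq J_a$ be finite, and suppose that $\sum_{j\in J}r_j\ell_j=0$ with $r_j\in R$. We have to show that $\sum_{j\in J}r_jf^j(a)=0$. Our assumption says that for each $i$, the $r_j$ add up to $0$ over every class of the equivalence relation on $J$ of agreeing on $c\cap d_i$.

Let $a=g(s)$, so that $s$ is rich and $e\subseteq t^-(s)$. Take extensions $\hat\jmath$ as in Lemma \ref{lemma:lifting}. They obey $p$, they extend $g\res c_0$, and $a\in S_{\hat\jmath[e]}$. By (2),
\[\sum_{j\in J}r_jf^j(a)=\sum_{i=1}^n\ \sum_{j\in J}r_jf_i^{\hat\jmath\res d_i}(a).\]
For fixed $i$, the placement $\hat\jmath\res d_i$ is constant on each of the above classes. Each inner sum on the right is therefore $0$.
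\end{proof}

Placements into $t^-(a)$ lie in $N_{t(a)}$, so $<_a$ wellorders $F_a$ as well as $E_a$. For consistent $a$, Fact \ref{fact:baer} thus provides a canonical homomorphism $\varphi_a\colon F_a\to E_a$ with $\varphi_a(\ell_j)=f^j(a)$ for all $j\in J_a$. Its definition uses $a$, $\cA$, $g\res c_0$ and the elements $c,d_1,\dots,d_n,p,\gamma$ of $\LL$, but no other values of $g$. So the function $a\mapsto\varphi_a$, whose domain is the set of consistent $a$, is in $N_{b_0}$.

Define $f_i'\in\Pi$ by
\[f'_i(a)=\varphi_a\bigl(y_{i,\,g\res(c\cap d_i)}\bigr)\]
if $a\in S_{b\cap b_i}$ is consistent, and by $f'_i(a)=0$ otherwise. Then $f'_i\in N_{b\cap b_i}$. If $a\in S_{g[e]}$, then $a$ is consistent and $g\res c\in J_a$, so
\[\sum_if'_i(a)=\varphi_a(\ell_{g\res c})=f(a).\]
Thus $[f]=\sum_i[f'_i]$, as required.
\end{proof}

In the plain case, let $\Enum(b)$ have the lexicographic enumeration of $\gen(b)$ as its only element. In the blank case, let $\Enum(b)$ be the set of all injective enumerations of $\gen(b)$. Either way, $\Enum(b)$ is finite and nonempty, and $<_{\bar a}$ wellorders $W_b$ for each $\bar a\in\Enum(b)$.

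\begin{theorem}\label{theorem:decomposition}
In the blank case, assume that $\mathbb Q\subseteq R$. There is, in $N$, a family of divisible submodules $C_b\subseteq W_b$ with $W=\bigoplus_bC_b$ and $C_{b_0}=W_{b_0}$.
\end{theorem}

\begin{proof}
Let $W_{<b}$ be the sum of all $W_{b'}$ with $b_0\subseteq b'\subsetneq b$. This is a divisible submodule of $W_b$. For $\bar a\in\Enum(b)$, Fact \ref{fact:baer} and the wellordering $<_{\bar a}$ extend the identity on $W_{<b}$ to a projection $\pi_{\bar a}\colon W_b\to W_{<b}$. Let
\[\pi_b=\frac1{|\Enum(b)|}\sum_{\bar a\in\Enum(b)}\pi_{\bar a}.\]
This makes sense in both cases, and it is again a projection onto $W_{<b}$. Let $C_b$ be its kernel. Then $W_b=C_b\oplus W_{<b}$, so $C_b$ is divisible, and $C_{b_0}=W_{b_0}$.

By induction on $b$, which Lemma \ref{lemma:wellfounded} permits, each $W_b$ is contained in the sum of the $C_{b'}$. To see that this sum is direct, suppose that $\sum_{b\in B}w_b=0$, where $B$ is finite and nonempty, and $0\ne w_b\in C_b$ for all $b\in B$. Let $b\in B$ be maximal under inclusion. Then $b\cap b'\subsetneq b$ for every other $b'\in B$, and Theorem \ref{theorem:distributive} yields
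\[w_b\in W_b\cap\sum_{b'\in B\setminus\{b\}}W_{b'}\subseteq W_{<b}.\]
So $w_b\in C_b\cap W_{<b}=0$, a contradiction.
\end{proof}

\section{Norms and inner products}\label{section:norms}

\begin{theorem}\label{theorem:modules}
In $N$, let $R$ be a wellorderable principal ideal domain, which in the blank case contains $\mathbb Q$. Then every $R$-module embeds into a direct sum of wellordered divisible $R$-modules, and every wellorderable divisible $R$-module is injective.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{section:products}. Given $M$, compose $\iota$ with the diagonal embedding
\[W=\bigoplus_bC_b\ \longrightarrow\ \bigoplus_b\ \bigoplus_{\bar a\in\Enum(b)}C_b,\]
and wellorder the summand with index $(b,\bar a)$ by $<_{\bar a}$. This proves the first statement.

Now let $M$ be wellorderable and divisible, and choose $b_0$ to be a support of a wellordering of $M$ as well. Then $M_a=M$ for all $a\in S$, and $\iota[M]\subseteq W_{b_0}$. By Fact \ref{fact:baer}, $\iota^{-1}$ extends to a homomorphism from $W_{b_0}$ to $M$. Since $W_{b_0}$ is a direct summand of $W$, it extends further to a homomorphism $\mu\colon W\to M$.

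Let $Y_0\le Y$ be $R$-modules, let $\varphi\colon Y_0\to M$ be a homomorphism, and let $b\supseteq b_0$ be a support of all three. For $a\in S_b$, use Fact \ref{fact:baer} and $<_a$ to extend the restriction of $\varphi$ to $Y_0\cap N_{t(a)}$ to a homomorphism $\varphi_a\colon Y\cap N_{t(a)}\to M$. For $y\in Y$, let $h_y(a)=\iota_a(\varphi_a(y))$ whenever this is defined, and let $h_y(a)=0$ otherwise. For each $y$, the first alternative applies on some $S_{b'}$. Hence $y\mapsto[h_y]$ is a homomorphism from $Y$ to $W$, and $[h_y]=\iota(\varphi(y))$ for $y\in Y_0$. So $y\mapsto\mu([h_y])$ extends $\varphi$.
\end{proof}

\begin{corollary}\label{corollary:ip}
In $N$, $\mathrm E(K)$ holds for every wellorderable field $K$ in the plain case, and for every such field of characteristic zero in the blank case. In both cases, every real or complex vector space has an inner product, and hence a norm.
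\end{corollary}

\begin{proof}
A wellordered vector space has a canonical basis, consisting of the vectors that are not in the span of their predecessors. So a direct sum of wellordered vector spaces has a basis, and Theorem \ref{theorem:modules} gives $\mathrm E(K)$. The fields $\mathbb R$ and $\mathbb C$ of $N$ are those of $\LL$, and are thus wellorderable. Embed a given real or complex space into a space with a basis, declare that basis to be orthonormal, and restrict the resulting inner product.
\end{proof}

Although the existence of norms does not yield choice for pairs, it does yield some choice that is not available from $\BPI$. The next observation is a variant of Morillon's result on $\mathrm D(\mathbb Q)$ from \cite{morillon09}.

\begin{proposition}[$\ZF$]\label{proposition:transversal}
If every real vector space has a norm, then for every free action of $\mathbb Z$ on a set, there is a set that meets each orbit in exactly one point.
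\end{proposition}

\begin{proof}
For an orbit $T$, consider the two-dimensional space of functions $\theta\colon T\to\mathbb R$ for which $\theta(x+1)-\theta(x)$ is constant, and let $V_T$ be its dual. Let $v_x\in V_T$ be evaluation at $x\in T$. The vector $w_T=v_{x+1}-v_x$ is nonzero and does not depend on $x$. Neither does the line $v_x+\mathbb Rw_T$. Fix a norm on $\bigoplus_TV_T$. The points of least norm on this line form a nonempty compact segment. Its midpoint equals $v_x+rw_T$ for a unique pair $x\in T$ and $r\in[0,1)$, and we select this $x$.
\end{proof}

\begin{corollary}
If $\ZF$ is consistent, then over $\ZF+\DC$, the principle $\IP$ does not imply $\BPI$, and $\BPI$ does not imply that every real vector space has a norm.
\end{corollary}

\begin{proof}
Since $\BPI$ implies choice for pairs, the first part follows from the blank case, where $\DC$ holds by Theorem \ref{theorem:dc} below. Zapletal \cite[Theorem 1.1]{zapletal} proved that $\ZF+\DC+\BPI$ is consistent, relative to $\ZFC$, with the nonexistence of a transversal for the relation of eventual equality on $2^\omega$. Apart from the two classes of eventually constant sequences, the classes of this relation are the orbits of a free action of $\mathbb Z$, namely the odometer. So Proposition \ref{proposition:transversal} applies.
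\end{proof}

\section{Higher dependent choice}\label{section:dc}

As in \cite{hs}, dependent choice comes from covering many supports by a single node.

\begin{theorem}\label{theorem:dc}
$N$ is closed under sequences of length less than $\lambda$ in $\LL[G]$. Consequently, $\DC_{<\lambda}$ holds in $N$.
\end{theorem}

\begin{proof}
Let $\langle z_\xi\mid\xi<\delta\rangle\in\LL[G]$ be a sequence of elements of $N$, where $\delta<\lambda$. In $\LL[G]$, choose pairs $\sigma(\xi)=(\gamma_\xi,d_\xi)$ with $z_\xi=\Phi(\gamma_\xi,g\res d_\xi)$. Let $\dot\sigma$ be a name for $\sigma$ that is forced to be a $\delta$-sequence of pairs of an ordinal and a finitely generated subset of $U$. In $\LL$, choose for each $\xi$ a maximal antichain of conditions that decide $\dot\sigma(\xi)$. These antichains have size at most $\aleph_1$. As $\lambda\ge\omega_2$ is regular, some small subset of $U$ in $\LL$ contains the domains of all their members, and all possible values of the $d_\xi$. By Lemma \ref{lemma:universal}, this set is contained in a finitely generated $c$.

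The placement $g\res c$ is in $N$. A condition whose domain is a subset of $c$ lies in $G$ if and only if $g\res c$ obeys it. So $N$ can compute $\sigma$ from $g\res c$ and the antichains, and then it can compute $\langle z_\xi\mid\xi<\delta\rangle$.

Finally, a tree that satisfies the hypothesis of $\DC_\delta$ in $N$ also satisfies it in $\LL[G]$, since the two models have the same chains of order type less than $\delta$ in it. The tree thus has a chain of order type $\delta$ in $\LL[G]\models\ZFC$, and this chain belongs to $N$.
\end{proof}

Theorem \ref{theorem:main} now follows from Theorems \ref{theorem:nonac}, \ref{theorem:minimal}, \ref{theorem:modules} and \ref{theorem:dc}, together with Corollary \ref{corollary:ip}.

\begin{thebibliography}{99}

\bibitem{fixed}
\emph{Bases over a fixed field and the axiom of choice}. Preprint, arXiv:2612.11596, 2026.

\bibitem{bswy}
M.~Beriashvili, R.~Schindler, L.~Wu and L.~Yu. Hamel bases and well-ordering the continuum. \emph{Proc. Amer. Math. Soc.}, 146:3565--3573, 2018.

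\bibitem{blass79}
A.~Blass. Injectivity, projectivity, and the axiom of choice. \emph{Trans. Amer. Math. Soc.}, 255:31--59, 1979.

\bibitem{blass84}
A.~Blass. Existence of bases implies the axiom of choice. In \emph{Axiomatic set theory}, Contemp. Math. 31, pages 31--33. Amer. Math. Soc., 1984.

\bibitem{hl}
J.~D.~Halpern and A.~L\'evy. The Boolean prime ideal theorem does not imply the axiom of choice. In \emph{Axiomatic set theory}, Proc. Sympos. Pure Math. 13, Part I, pages 83--134. Amer. Math. Soc., 1971.

\bibitem{hs}
P.~Holy and J.~Schilhan. The ordering principle and higher dependent choice. Preprint, arXiv:2510.14821, 2025.

\bibitem{ht}
P.~Howard and E.~Tachtsis. On vector spaces over specific fields without choice. \emph{Math. Log. Q.}, 59:128--146, 2013.

\bibitem{jech}
T.~Jech. \emph{The axiom of choice}. North-Holland, 1973.

\bibitem{morillon09}
M.~Morillon. Linear forms and axioms of choice. \emph{Comment. Math. Univ. Carolin.}, 50:421--431, 2009.

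\bibitem{morillon19}
M.~Morillon. Multiple choices imply the Ingleton and Krein--Milman axioms. arXiv:1901.04021, 2019.

\bibitem{nagpal}
R.~Nagpal. FI-modules and the cohomology of modular representations of symmetric groups. arXiv:1505.04294, 2015.

\bibitem{pincus}
D.~Pincus. Adding dependent choice. \emph{Ann. Math. Logic}, 11:105--145, 1977.

\bibitem{zapletal}
J.~Zapletal. The Boolean prime ideal theorem and Vitali sets. Preprint, arXiv:2609.17087, 2026.

\end{thebibliography}

\end{document}
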